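\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\let\epsilon=\varepsilon
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Theorem1}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title[Powers of arbitrary lexsegment ideals]{Regularity and linear quotients of powers of arbitrary lexsegment ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Castelnuovo--Mumford regularity of every power of an arbitrary lexsegment ideal is computed from the ends of the lexsegment. A power has a linear resolution if and only if it has linear quotients, and then so do all higher powers. The first such power can be arbitrarily large, and we bound it sharply in terms of the degree of the generators.
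\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $S=K[x_1,\ldots,x_n]$, and $\Mc_d$ the set of monomials of degree $d$, ordered lexicographically with $x_1>\cdots>x_n$. Two monomials $u\geq_{\lex}v$ of $\Mc_d$ are the ends of the \emph{lexsegment} $L(u,v)=\{f\in\Mc_d: u\geq_{\lex}f\geq_{\lex}v\}$, and $I=(L(u,v))$ is called a \emph{lexsegment ideal}.

These ideals go back to Hulett and Martin \cite{HM}. Aramova, De Negri and Herzog \cite{ADH} decided which of them have a linear resolution, and Ene, Olteanu and Sorrenti \cite{EOS} showed that these have linear quotients. For general monomial ideals neither property passes to powers \cite{C}. However, Ene and Olteanu \cite[Theorem 1]{EO} proved that if a lexsegment ideal has a linear resolution, then each of its powers has linear quotients. For a subclass of these ideals, the resolutions of the powers were then described in \cite{O}. These results on powers all assume that $I$ has a linear resolution. Without this assumption, $\reg I^k-dk$ is eventually constant by the general theorem of \cite{CHT}, \cite{K}, but we are not aware of a formula for it.

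In this paper we remove the assumption. We compute $\reg I^k$ for every lexsegment ideal and every $k$, and we prove the equivalence of linear resolution and linear quotients for each power separately.

After removing a common factor, one may assume that $d\geq2$, $x_1\mid u$ and $x_1\nmid v$ (Section~\ref{prelim}). If $u\geq_{\lex}x_1x_2^{d-1}$ or $v=x_n^d$, all the powers of $I$ have linear quotients. In the remaining case we call the lexsegment \emph{proper}. The smallest monomial of $\Mc_d$ which is larger than $u$ can then be written uniquely as
\[
x_1x_\ell^{\,d-p}\,w,\qquad 2\leq\ell\leq n-1,\quad 1\leq p\leq d-1,
\]
where $w\in K[x_{\ell+1},\ldots,x_n]$ has degree $p-1$. For $v=x_2^{b_2}\cdots x_n^{b_n}$ we put
\begin{gather*}
q_t=\min\{b_2+\cdots+b_t+1,\ d-b_n\}\qquad(1\leq t\leq n-1),\\
q=q_\ell,\qquad r=q_{\ell-1},\qquad v'=x_{\ell+1}^{b_{\ell+1}}\cdots x_{n-1}^{b_{n-1}},
\end{gather*}
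and
\[
\epsilon=\begin{cases}1&\text{if } v'\neq1,\ w\geq_{\lex}v',\\0&\text{otherwise,}\end{cases}
\qquad
\eta=\begin{cases}1&\text{if } v'\neq1,\ \min(w)\leq\min(v'),\\0&\text{otherwise.}\end{cases}
\]
Here monomials of different degrees are compared in the pure lexicographic order, $\min(f)$ is the least index of a variable dividing $f$, and $\min(1)=n$. Our result is the following.

\begin{Theorem1}\label{main}
Let $I=(L(u,v))$ be any lexsegment ideal and let $k\geq1$. The conditions below are equivalent.
\begin{itemize}
\item[(1)] $I^k$ has a linear resolution.
\item[(2)] $I^k$ has linear quotients.
\item[(3)] $I^m$ has linear quotients for every $m\geq k$.
\item[(4)] $I^m$ has a linear resolution for every $m\geq k$.
\end{itemize}
If the lexsegment is proper, then
\[
\reg I^k=\max\{\,dk+r-1,\ \ qk+p-\epsilon,\ \ (p+1)k+q-1-\eta\,\},
\]
and the conditions {\rm(1)--(4)} are also equivalent to
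\begin{itemize}
\item[(5)] $r=1$, \ $(d-q)k\geq p-\epsilon$, \ and \ $(d-p-1)k\geq q-1-\eta$.
\end{itemize}
\end{Theorem1}

The equivalence of (1)--(4) for $k=1$ is the theorem of Ene and Olteanu, which our proof does not use. Every further value of $k$ brings in new ideals. For instance, the powers of $(L(x_1x_2x_3^m,\,x_2^{m+1}x_3))\subset K[x_1,x_2,x_3]$ have linear quotients exactly from the $m$-th one on (Example~\ref{three}).

For the proof, we first split $I^k$ according to the exponent of $x_1$ (Section~\ref{split}). This is an iterated Betti splitting in the sense of Francisco, H\`a and Van Tuyl \cite{FHV}; for $k=1$ such a splitting was used by Crupi and Ficarra \cite{CF} for $t$-spread lexsegment ideals. It reduces the problem to intersections of two ideals which are strongly stable for opposite orders of the variables. Their regularity is governed by certain \emph{critical} monomials, whose degrees we maximize in Section~\ref{regul}.

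In Section~\ref{quot} we show that the absence of critical monomials of large degree yields linear quotients. It will also follow that, if some power of $I$ has a linear resolution, then $I^k$ has linear quotients for all $k\geq\max\{2,d-2\}$ (Corollary~\ref{bound}). This bound is sharp for every $d\geq3$.

\section{Preliminaries}\label{prelim}

We collect here the notation and the standard facts used later; a general reference is \cite{HH}. A monomial ideal with minimal generating set $G(I)$ has \emph{linear quotients} if $G(I)$ can be ordered as $g_1,\ldots,g_s$ so that each ideal $(g_1,\ldots,g_{i-1}):g_i$ is generated by variables. If the generators have the same degree, such an ideal has a linear resolution \cite{CH}.

Let $I=(L(u,v))$ with $u\neq v$, and let $x_m$ be the first variable whose exponents in $u$ and $v$ differ. Let $c$ be the largest divisor of $v$ in $K[x_1,\ldots,x_m]$. Then $I=cI'$, where $I'$ is generated by the lexsegment $L(u/c,v/c)$ of $K[x_m,\ldots,x_n]$. Hence $\reg I^k=k\deg c+\reg (I')^k$, and $I^k$ has linear quotients if and only if $(I')^k$ does. Powers of principal ideals and of ideals generated by variables have linear quotients. We may therefore assume from now on that
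\[
d\geq2,\qquad x_1\mid u,\qquad x_1\nmid v.
\]

We set $R=K[x_2,\ldots,x_n]$ and $\nn=(x_2,\ldots,x_n)R$, and write $A^{\sat}=A:\nn^\infty$ for an ideal $A\subseteq R$. Inequalities between monomials always refer to the pure lexicographic order. For a monomial $f\in R$, we denote by $f_{\leq t}$ and $f_{>t}$ its parts in the variables of index $\leq t$ and $>t$. If $f=x_{i_1}\cdots x_{i_m}$ with $i_1\leq\cdots\leq i_m$, then $\min(f)=i_1$ and $\max(f)=i_m$. The product of the first $c$ factors is the \emph{head} of $f$ of length $c$, and the product of the last $c$ factors is its \emph{tail} of length $c$. They are, respectively, the largest and the smallest divisor of $f$ of degree $c$. For $F\subseteq\{2,\ldots,n\}$ we put $x_F=\prod_{t\in F}x_t$.

A monomial ideal $A\subseteq R$ is \emph{strongly stable} if $x_sf/x_t\in A$ whenever $f\in A$ is a monomial, $x_t\mid f$ and $2\leq s<t$. Powers of such ideals are strongly stable. If $A\neq0$ is strongly stable and generated in degrees $\leq D$, the following hold.
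\begin{itemize}
\item[(S1)] A monomial of degree $\geq D$ lies in $A$ if and only if its head of length $D$ does.
\item[(S2)] $A:x_F^\infty=A:x_{\min F}^\infty$ for $F\neq\emptyset$, and
\[
R=A:x_2^\infty\supseteq A:x_3^\infty\supseteq\cdots\supseteq A:x_n^\infty=A^{\sat}.
\]
The ideal $A:x_t^\infty$ is strongly stable and is generated by monomials of degree $\leq D$ in $x_2,\ldots,x_{t-1}$.
\item[(S3)] $A$ and $A^{\sat}$ agree in degrees $\geq D$, and both have regularity $\leq D$ \cite{EK}.
\end{itemize}
We call an ideal \emph{reverse strongly stable} if it is strongly stable for the opposite order of $x_2,\ldots,x_n$. Such ideals have the mirror properties, with tails in place of heads. We also use that $A^j:x_t^\infty=(A:x_t^\infty)^j$ for any monomial ideal $A$.

\begin{Lemma}\label{product}
Let $A$ be strongly stable and generated in degree $a\geq0$, and let $B$ be reverse strongly stable and generated in degree $b\geq0$. Then $AB=A\cap B\cap\nn^{a+b}$, and this ideal has linear quotients.
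\end{Lemma}

\begin{proof}
A monomial of $A\cap B\cap\nn^{a+b}$ is divisible by the product of its head of length $a$ and its tail of length $b$. By (S1) these lie in $A$ and $B$, which proves the equality.

Write each $g\in G(AB)$ as $g=g_1g_2$, with $g_1$ its head of length $a$. Let $g'$ precede $g$ if $g_1'>g_1$, or if $g_1'=g_1$ and $g_2'<g_2$. Put $s=\max(g_1)$ and $s'=\min(g_2)$, with $s=2$ if $a=0$ and $s'=n$ if $b=0$. For $t<s$ the generator $(x_tg_1/x_s)g_2$ precedes $g$, and for $t>s'$ so does $g_1(x_tg_2/x_{s'})$. If $h$ is a monomial in $x_s,\ldots,x_{s'}$, then $gh$ has head $g_1$ and tail $g_2$. Thus any generator $g'$ dividing $gh$ has $g_1'\leq g_1$ and $g_2'\geq g_2$, and does not precede $g$. The colon ideal at $g$ is therefore $(x_t: t<s\text{ or }t>s')$.
\end{proof}

\section{A splitting of the powers and critical monomials}\label{split}

In this section we consider any ideal of the form
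\begin{equation}\label{form}
I=AS+x_1BS,
\end{equation}
where $A\subset R$ is strongly stable and generated in degree $d\geq2$, and $B\subset R$ is reverse strongly stable and generated in degree $d-1$, both nonzero. Every lexsegment ideal with $u\leq x_1x_2^{d-1}$ has this form.

Fix $k\geq1$. For $0\leq i\leq k$ let $P_i=A^{k-i}B^i$. This ideal is generated in degree $dk-i$, and $G(I^k)$ is the disjoint union of the sets $x_1^iG(P_i)$. For $1\leq i\leq k$ we always write
\[
j=k+1-i,\qquad e_i=dk-i+1=dj+(d-1)(i-1).
\]
Note that $e_i\geq dj$ and $e_i>(d-1)i$.

\begin{Lemma}\label{layers}
Let $1\leq i\leq k$. A monomial $f\in P_i$ lies in $P_0+\cdots+P_{i-1}$ if and only if $f\in A^j$ and $\deg f\geq e_i$. Moreover,
\[
(P_0+\cdots+P_{i-1})\cap P_i=A^j\cap B^i\cap\nn^{e_i}.
\]
\end{Lemma}

\begin{proof}
We have $P_0+\cdots+P_{i-1}\subseteq A^j\cap\nn^{e_i}$ and $P_i\subseteq B^i$. Conversely, Lemma~\ref{product} shows that $A^j\cap B^i\cap\nn^{e_i}$ is contained in both $P_{i-1}=A^jB^{i-1}$ and $P_i=A^{j-1}B^i$.
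\end{proof}

The regularity of these intersections will be expressed through the following notion.

\begin{Definition}
Let $U\subseteq R$ be strongly stable and $V\subseteq R$ reverse strongly stable, both nonzero. For a monomial $f\in R$ put
\[
\alpha(f)=\max\{t\geq2: f\in U:x_t^\infty\},\qquad \beta(f)=\min\{t\geq 2: f\in V:x_t^\infty\}.
\]
We call $f$ \emph{critical} for $(U,V)$ if $\alpha(f)<n$, $\beta(f)>2$, and no variable $x_t$ with $\alpha(f)<t<\beta(f)$ divides $f$.
\end{Definition}

The first two conditions say that $f\notin U^{\sat}$ and $f\notin V^{\sat}$.

\begin{Lemma}\label{cech}
Suppose that $U$ and $V$ are generated in degrees $\leq e$. Let $\rho$ be the supremum of the degrees of the critical monomials, with $\rho=-\infty$ if there are none. Then $\reg(U\cap V\cap\nn^e)=\max\{e,\rho+2\}$.
\end{Lemma}

\begin{proof}
Put $U'=U^{\sat}$ and $V'=V^{\sat}$. We compute local cohomology one multidegree at a time, as in Takayama's formula \cite{T}. Let $\mathbf a=(a_2,\ldots,a_n)\in\mathbb Z^{n-1}$, $G=\{t:a_t<0\}$ and $f=\prod_{t\notin G}x_t^{a_t}$, and write $\alpha=\alpha(f)$, $\beta=\beta(f)$. For a monomial ideal $J$, the part of degree $\mathbf a$ of the \v Cech complex of $R/J$ has a basis indexed by the sets $F\supseteq G$ with $f\notin J:x_F^\infty$. By (S2), the last condition reads
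\[
\begin{array}{ll}
\alpha<n\ \text{ and }\ F\subseteq\{\alpha+1,\ldots,n\}&\text{for }J=U',\\[2pt]
\beta>2\ \text{ and }\ F\subseteq\{2,\ldots,\beta-1\}&\text{for }J=V',
\end{array}
\]
and for $J=U'+V'$ it is the conjunction of these two. In each case the complex is either zero or indexed by all $F$ with $G\subseteq F\subseteq W$, for some set $W$. A complex of the latter kind is exact unless $G=W$, when it is $K$ in cohomological degree $|G|$.

Consequently, $H^m_\nn(R/(U'+V'))_{\mathbf a}\neq0$ if and only if
\[
\alpha<n,\qquad\beta>2,\qquad G=\{t:\alpha<t<\beta\},\qquad m=|G|.
\]
In this situation $f$ is critical and $a_2+\cdots+a_n+m\leq\deg f$, with equality when $a_t=-1$ for all $t\in G$. Every critical monomial arises in this way, so $\reg R/(U'+V')=\rho$. Furthermore, such a set $G$ contains neither $n$ nor $2$. Hence $R/U'$ and $R/V'$ have no local cohomology in degree $\mathbf a$. The exact sequence
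\[
0\to R/(U'\cap V')\to R/U'\oplus R/V'\to R/(U'+V')\to0
\]
and (S3) now give $\rho+1\leq\reg R/(U'\cap V')\leq\max\{e-1,\rho+1\}$. Finally, by (S3), $U\cap V\cap\nn^e$ is the truncation of $U'\cap V'$ in degrees $\geq e$, so its regularity is $\max\{e,\reg(U'\cap V')\}$.
\end{proof}

\begin{Proposition}\label{general}
For $I$ as in \eqref{form}, $\reg I^k$ is the maximum of $dk$ and of the numbers $\deg f+i+1$, where $1\leq i\leq k$ and $f$ is critical for $(A^j,B^i)$.
\end{Proposition}

\begin{proof}
Let $I_i=\sum_{m\leq i}x_1^mP_mS$ and $Q_i=A^j\cap B^i\cap\nn^{e_i}$. Then $I_k=I^k$, and Lemma~\ref{layers} gives exact sequences
\[
0\to x_1^iQ_iS\to I_{i-1}\oplus x_1^iP_iS\to I_i\to0\qquad(1\leq i\leq k).
\]
The first map induces zero on $\Tor^S_m(-,K)$ for every $m$. Indeed, $\Tor_m(x_1^iQ_iS,K)$ lives in $x_1$-degree $i$ and in total degrees $\geq dk+m+1$. On the other hand, $\Tor_m(I_{i-1},K)$ lives in $x_1$-degrees $<i$, and $\Tor_m(x_1^iP_iS,K)$ lives in total degree $dk+m$ by Lemma~\ref{product}. It follows that
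\[
\reg I_i=\max\{\reg I_{i-1},\ dk,\ i-1+\reg Q_i\}.
\]
Since $\reg I_0=dk$ and $i-1+e_i=dk$, Lemma~\ref{cech} completes the proof.
\end{proof}

\section{Regularity of the powers of lexsegment ideals}\label{regul}

Throughout this section $L(u,v)$ is proper, and we keep the notation of the Introduction. Note that $1\leq r\leq q\leq d$ and $\epsilon\leq\eta$, and that $\epsilon=1$ implies $p\geq2$. The ideal $I$ has the form \eqref{form}, where $A$ is generated by the monomials of $R$ of degree $d$ which are $\geq v$, and $B$ by those of degree $d-1$ which are $<x_\ell^{d-p}w$. The functions $\alpha$ and $\beta$ refer to $A^j$ and $B^i$. We need three preparatory lemmas, two on $\alpha$ and one on $\beta$.

For $2\leq t\leq n-1$ put
\[
A_t=A:x_{t+1}^\infty,\qquad v^{(t)}=x_{t+1}^{b_{t+1}}\cdots x_{n-1}^{b_{n-1}}.
\]
Thus $v'=v^{(\ell)}$, and $\alpha(f)>t$ if and only if $f\in A_t^j$. We have $q_t=\deg v_{\leq t}$ if $v^{(t)}=1$, and $q_t=\deg v_{\leq t}+1$ otherwise.

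A monomial $f\in R$ lies in $A$ exactly when $\deg f\geq d$ and $f\geq v$. Hence
\begin{equation}\label{At}
f\in A_t\iff f\geq v_{\leq t},\qquad\qquad f\in A^{\sat}\iff f\geq v_{\leq t}v^{(t)}.
\end{equation}
A monomial of $A_t$ is divisible by $v_{\leq t}$, or by $x_sv_{\leq s}$ for some $s<t$ with $v_{\leq s}\neq v_{\leq t}$. So $A_t$ is generated by monomials of $K[x_2,\ldots,x_t]$ of degree at most $\deg v_{\leq t}$. By \eqref{At} we also have
\begin{equation}\label{push}
x_sg\in A^{\sat}\qquad\text{for } g\in G(A_t)\text{ and }2\leq s\leq t.
\end{equation}

We say that $f$ is \emph{$t$-admissible} if $\alpha(f)<n$ and no variable $x_m$ with $\alpha(f)<m\leq t$ divides $f$. Thus $f$ is critical if and only if $\beta(f)>2$ and $f$ is $(\beta(f)-1)$-admissible.

\begin{Lemma}\label{upper}
If $f$ is $t$-admissible, then $\deg f_{\leq t}\leq jq_t-1$. If equality holds and $v^{(t)}\neq1$, then $f_{>t}<v^{(t)}$.
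\end{Lemma}

\begin{proof}
Put $g=f_{\leq t}$, $D=\deg v_{\leq t}$ and $\alpha=\alpha(f)$.

\underline{Case I:} $\alpha\leq t$. Then $g=f_{\leq\alpha}$. By (S2), $gx_\alpha^N\in A^j\subseteq A_\alpha^j$ for large $N$, whereas $g\notin A_\alpha^j$. The ideal $A_\alpha^j$ is strongly stable and generated in degrees $\leq jD$, so (S1) forces $\deg g\leq jD-1$. This gives both assertions, because $jD-1<jq_t-1$ when $v^{(t)}\neq1$.

\underline{Case II:} $\alpha>t$. Then $g\in A_t^j$ and $f\notin(A^{\sat})^j$. In particular $A_t\neq A^{\sat}$, so $v^{(t)}\neq1$ and $q_t=D+1$. Write $g=g_1\cdots g_jh$ with $g_1,\ldots,g_j\in G(A_t)$; then $\deg h\geq\deg g-jD$. If $\deg g\geq jq_t$, we can attach one variable of $h$ to each $g_m$, and \eqref{push} gives $f\in(A^{\sat})^j$, a contradiction.

If $\deg g=jq_t-1$, we can still attach one variable of $h$ to each of $g_1,\ldots,g_{j-1}$. Hence $g_jf_{>t}\notin A^{\sat}$. Since $g_j\geq v_{\leq t}$, it follows from \eqref{At} that $f_{>t}<v^{(t)}$.
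\end{proof}

\begin{Lemma}\label{lower}
Let $z$ be a monomial of $K[x_{t+1},\ldots,x_n]$.
\begin{itemize}
\item[(a)] If $v_{\leq t}\neq1$ and $s=\max(v_{\leq t})$, then $(v_{\leq t}^{\,j}/x_s)z$ is $t$-admissible.
\item[(b)] If $v^{(t)}=1$ or $z<v^{(t)}$, then $gz$ is $t$-admissible for some monomial $g\in K[x_2,\ldots,x_t]$ of degree $jq_t-1$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $f=(v_{\leq t}^{\,j}/x_s)z$, and note that $v_{\leq t}=v_{\leq s}$. Since $f<v_{\leq s}^{\,j}$, we have $f\notin A_s^j$, that is, $\alpha(f)\leq s$. Since $x_sf\in A_s^j\subseteq A^j:x_s^\infty$, we have $\alpha(f)=s$. No variable $x_m$ with $s<m\leq t$ divides $f$.

(b) If $v^{(t)}=1$, then $v_{\leq t}\neq1$ because $v\neq x_n^d$, and (a) applies. Otherwise take $g=v_{\leq t}^{\,j}x_t^{j-1}$. Then $\alpha(gz)>t$, and it remains to show that $gz\notin(A^{\sat})^j$. Suppose that $gz=f_1\cdots f_j$ with all $f_m\geq v_{\leq t}v^{(t)}$. Comparing the exponents of $x_2,\ldots,x_{t-1}$ in turn, we see that each $f_m$ has the same exponents as $v$ in these variables. The exponents of $x_t$ in the $f_m$ are then at least $b_t$ and add up to $jb_t+j-1$, so one of them equals $b_t$. For this $m$ we get $z\geq(f_m)_{>t}\geq v^{(t)}$, a contradiction.
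\end{proof}

We turn to $B$. Let $C\subset R$ be generated by the monomials of $K[x_{\ell+1},\ldots,x_n]$ which have degree $p$, or have degree $p-1$ and are $<w$. Then $G(B)$ consists of the monomials of degree $d-1$ in $C\cap K[x_\ell,\ldots,x_n]$. Therefore $B:x_t^\infty$ equals $B$ for $t<\ell$, $C$ for $t=\ell$, and $R$ for $t>\ell$. It follows that
\begin{equation}\label{beta}
\beta(f)\in\{2,\ell,\ell+1\},\qquad\text{and}\qquad\beta(f)=\ell+1\iff f_{>\ell}\notin C^i.
\end{equation}

\begin{Lemma}\label{right}
Let $z_i=x_{\min(w)}^{\,p(i-1)}w$. Then $z_i\notin C^i$. Any monomial $z\in K[x_{\ell+1},\ldots,x_n]$ outside $C^i$ has degree at most $pi-1$, and $z\geq z_i$ if equality holds.
\end{Lemma}

\begin{proof}
Monomials of degree $\geq pi$ in these variables lie in $C^i$. One of degree $pi-1$ lies in $C^i$ if and only if it has a divisor of degree $p-1$ which is $<w$, that is, if and only if its tail of length $p-1$ is $<w$. The tail of $z_i$ is $w$, so $z_i\notin C^i$. If $z$ has degree $pi-1$ and its tail is $\geq w$, then its other $p(i-1)$ variables have indices $\leq\min(w)$. Hence $z\geq z_i$.
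\end{proof}

We can now prove the formula announced in the Introduction.

\begin{Theorem}\label{formula}
If $L(u,v)$ is proper and $I=(L(u,v))$, then for every $k\geq1$
\[
\reg I^k=\max\{\,dk+r-1,\ \ qk+p-\epsilon,\ \ (p+1)k+q-1-\eta\,\}.
\]
\end{Theorem}

\begin{proof}
Denote the right-hand side by $M$, so that $M\geq dk$. If $f$ is critical for $(A^j,B^i)$, we call $c=\deg f+i+1$ its \emph{value}. By Proposition~\ref{general}, the inequality $\reg I^k\leq M$ follows once we show that every value is at most $M$. By \eqref{beta} there are two cases.

\underline{Case I:} $\beta(f)=\ell\geq3$. Let $h=f_{>\ell-1}$. Then $h\notin B^i$, while $hx_\ell^N\in B^i$ for large $N$. The mirror form of (S1) gives $\deg h\leq(d-1)i-1$. Lemma~\ref{upper} with $t=\ell-1$ then yields
\[
c\leq(jr-1)+\big((d-1)i-1\big)+i+1=jr+di-1\leq dk+r-1,
\]
where we used $r\leq d$.

\underline{Case II:} $\beta(f)=\ell+1$. By Lemma~\ref{upper} with $t=\ell$ and Lemma~\ref{right},
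\[
c\leq\lambda(i):=qj+(p+1)i-1.
\]
Since $j=k+1-i$, the function $\lambda$ is affine. So $\lambda(i)$ is at most the larger of
\[
\lambda(1)=qk+p\qquad\text{and}\qquad\lambda(k)=(p+1)k+q-1.
\]
This gives $c\leq M$ if $c<\lambda(i)$, and also if $\eta=0$, because then $\epsilon=0$.

It remains to consider $c=\lambda(i)$ and $\eta=1$. The equality cases of the two lemmas give $z_i\leq f_{>\ell}<v'$. If $i=1$, this says that $w<v'$, so $\epsilon=0$ and $c=\lambda(1)\leq M$. Let $i\geq2$ and $m=\min(w)$. As $\eta=1$, we have $m\leq\min(v')<n$, so $x_m\mid w$. Now $z_i<v'$ forces $m=\min(v')$ and $b_m\geq p(i-1)+1$. Since $q-1+b_m=\deg v_{\leq\ell}+b_m\leq d$, we obtain $q\leq d-p(i-1)$. Therefore
\[
c\leq dj-p(i-1)+(p+1)i-1=dj+p+(i-1)\leq dj+d(i-1)=dk,
\]
because $p\leq d-1$ and $i\geq2$. This proves that $\reg I^k\leq M$.

For the opposite inequality we show that each of the three numbers defining $M$ is either a value or at most $dk$.

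\emph{The first number.} If $\ell=2$, then $r=1$ and there is nothing to prove. Let $\ell\geq3$, $(i,j)=(k,1)$ and $z=x_n^{(d-1)k-1}$. Lemma~\ref{lower}(b) provides an $(\ell-1)$-admissible monomial $f=gz$ with $\deg g=r-1$. As $f\notin B^k$, we have $\beta(f)\in\{\ell,\ell+1\}$. Since $x_\ell\nmid f$, the monomial $f$ is critical in both cases. Its value is $dk+r-1$.

\emph{The second number.} Let $(i,j)=(1,k)$. Take $z=w$ if $\epsilon=0$, and $z=x_n^{p-2}$ if $\epsilon=1$. Then $z\notin C$, $\deg z=p-1-\epsilon$, and either $v'=1$ or $z<v'$. By Lemma~\ref{lower}(b) with $t=\ell$ and by \eqref{beta}, there is a critical monomial $gz$ with $\deg g=qk-1$. Its value is $qk+p-\epsilon$.

\emph{The third number.} Let $(i,j)=(k,1)$ and $z=z_k$, so that $z\notin C^k$ and $\deg z=pk-1$. If $\eta=0$, then $v'=1$ or $z<v'$, and Lemma~\ref{lower}(b) gives a critical monomial $gz$ with $\deg g=q-1$. If $\eta=1$ and $q\geq2$, then $\deg v_{\leq\ell}=q-1>0$, and Lemma~\ref{lower}(a) gives a critical monomial $gz$ with $\deg g=q-2$. In both cases the value is $(p+1)k+q-1-\eta$. If $\eta=1$ and $q=1$, the third number is $(p+1)k-1<dk$.
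\end{proof}

\section{Linear quotients and applications}\label{quot}

We begin with two sufficient conditions for linear quotients. The order used in case (a) below is the one introduced in \cite{EOS} and applied to powers in \cite{EO}. The alternative between removing $x_1$ and removing the last variable of a generator also comes from these papers.

\begin{Proposition}\label{lq}
Let $I=AS+x_1BS$ be as in \eqref{form}. Then $I^k$ has linear quotients in each of the following cases.
\begin{itemize}
\item[(a)] For every $1\leq i\leq k$, each monomial of $R$ of degree $dk-i$ lies in $(A^j)^{\sat}$ or in $(B^i)^{\sat}$.
\item[(b)] $A=\pp\,\nn^{d-1}$, where $\pp=(x_2,\ldots,x_s)$ for some $2\leq s\leq n$.
\end{itemize}
\end{Proposition}

\begin{proof}
In both cases we list the sets $x_1^iG(P_i)$ by increasing $i$. The colon ideal at $x_1^ig$ is then the extension to $S$ of $\Gamma'+\Gamma''$, where $\Gamma'$ is the colon ideal at $g$ for the order chosen on $G(P_i)$, and $\Gamma''=(P_0+\cdots+P_{i-1}):g$. We have $\Gamma''=0$ for $i=0$. For $i\geq1$, Lemma~\ref{layers} shows that a monomial $h\in R$ satisfies
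\begin{equation}\label{colon}
h\in\Gamma''\iff h\neq1\ \text{ and }\ gh\in A^j.
\end{equation}

(a) We order each $G(P_i)$ decreasingly in the lexicographic order. Let $2\leq t<\max(g)$ and $g'=x_tg/x_{\max(g)}$. Then $g'>g$ and $g'\in A^{k-i}$. If $i=0$ or $g'\in(B^i)^{\sat}$, then $g'\in P_i$ by (S3) and Lemma~\ref{product}, so $x_t\in\Gamma'$. Otherwise $g'\in(A^j)^{\sat}$ by hypothesis. Its multiple $x_tg$ has degree $e_i\geq dj$ and hence lies in $A^j$, so $x_t\in\Gamma''$. Thus $\Gamma'+\Gamma''$ contains all $x_t$ with $2\leq t<\max(g)$.

Now let $h\in\Gamma'+\Gamma''$ be a monomial in the variables $x_t$ with $t\geq\max(g)$. Since $g$ is a head of $gh$, no monomial $g'>g$ of the same degree divides $gh$. Hence $h\in\Gamma''$, that is, $i\geq1$, $h\neq1$ and $gh\in A^j$. The head of $gh$ of length $e_i$ is $gx_{\min(h)}$, and it lies in $A^j$ by (S1). So $x_{\min(h)}\in\Gamma''$, and $\Gamma'+\Gamma''$ is generated by variables.

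(b) We order each $G(P_i)$ as in Lemma~\ref{product}, so that $\Gamma'$ is generated by variables. Let $i\geq1$. We have $A^j=\pp^j\cap\nn^{dj}$ and $g\in\pp^{j-1}$. By \eqref{colon}, $\Gamma''=\nn$ if $g\in\pp^j$, and $\Gamma''=\pp$ otherwise.
\end{proof}

\begin{Theorem}\label{equiv}
Let $I=(L(u,v))$ and $k\geq1$. If the lexsegment is not proper, or if $I^k$ has a linear resolution, then $I^k$ has linear quotients.
\end{Theorem}

\begin{proof}
\underline{Case I:} $u\leq x_1x_2^{d-1}$. Then $I$ has the form \eqref{form}. If $u=x_1x_2^{d-1}$, then $B^{\sat}=R$ and Proposition~\ref{lq}(a) applies. If $v=x_sx_n^{d-1}$ for some $2\leq s\leq n$, then Proposition~\ref{lq}(b) applies. So we may assume that the lexsegment is proper, $d-b_n\geq2$, and $\reg I^k=dk$.

Theorem~\ref{formula} gives $r=1$, whence $b_2=\cdots=b_{\ell-1}=0$ and $x_\ell^d\in A$. Consequently $\alpha(f)\geq\ell$ for every monomial $f$, while $\beta(f)\leq\ell+1$ by \eqref{beta}. Every monomial outside $(A^j)^{\sat}$ and $(B^i)^{\sat}$ is therefore critical. By Proposition~\ref{general} its degree is less than $dk-i$, and Proposition~\ref{lq}(a) applies.

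\underline{Case II:} $x_1^2\mid u$. Let $I'=(L(x_1x_2^{d-1},v))$. We claim that $G((I')^k)$ consists of the elements of $G(I^k)$ of $x_1$-degree at most $k$. Write such an element as a product of $k$ monomials of $L(u,v)$. If a factor $f_1$ is divisible by $x_1^2$, then another factor $f_2$ is not divisible by $x_1$. Choose $x_t\mid f_2$ and replace $f_1,f_2$ by $x_tf_1/x_1$ and $x_1f_2/x_t$, which again lie in $L(u,v)$. This lowers the number of factors not divisible by $x_1$, and the claim follows by iteration.

We list $G((I')^k)$ first, in an order provided by Case I, and then the other generators by increasing $x_1$-degree. Let $x_1^ig$ be one of the latter, with $g\in R$ and $i>k$. One of its $k$ factors is divisible by $x_1^2$, so $x_tx_1^{i-1}g$ is an earlier generator for every $t\geq2$. No earlier generator divides a monomial $x_1^Ng$. Hence the colon ideal at $x_1^ig$ is $(x_2,\ldots,x_n)$.
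\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Section~\ref{prelim} and Theorem~\ref{equiv} we may assume that the lexsegment is proper. Theorem~\ref{formula} gives the formula for the regularity, which we rewrite as
\begin{equation}\label{defect}
\reg I^k-dk=\max\{\,r-1,\ \ p-\epsilon-(d-q)k,\ \ q-1-\eta-(d-p-1)k\,\}.
\end{equation}
Hence (1)$\Leftrightarrow$(5). Since $q\leq d$ and $p\leq d-1$, the right-hand side is nonincreasing in $k$, so (1)$\Rightarrow$(4). Theorem~\ref{equiv} gives (4)$\Rightarrow$(3), and (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear.
\end{proof}

Formula \eqref{defect} also controls the behavior of the large powers.

\begin{Corollary}
For a lexsegment ideal $I$ generated in degree $d\geq2$, the sequence $\reg I^k-dk$ does not depend on $K$, is nonincreasing, is bounded by $d-1$, and is constant for $k\geq d-1$.
\end{Corollary}

\begin{proof}
Each term on the right of \eqref{defect} is at most $d-1$. A term which depends on $k$ drops by at least $1$ at each step and is nonpositive for $k\geq d-1$.
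\end{proof}

\begin{Corollary}\label{bound}
Let $L(u,v)$ be proper. Some power of $I=(L(u,v))$ has a linear resolution if and only if
\[
r=1,\qquad q\leq d-1,\qquad\text{and either }\ p\leq d-2\ \text{ or }\ q\leq1+\eta.
\]
In this case $I^k$ has linear quotients for all $k\geq\max\{2,d-2\}$.
\end{Corollary}

\begin{proof}
Since $p-\epsilon\geq1$, these conditions are necessary for (5) in Theorem~\ref{main}. Assume that they hold and let $k\geq\max\{2,d-2\}$. If $p\leq d-2$, then $(d-q)k\geq d-2\geq p$ and $(d-p-1)k\geq d-2\geq q-1$. If $p=d-1$, then $q-1-\eta\leq0$ and $q\leq\min\{2,d-1\}$, so $(d-q)k\geq2(d-q)\geq d-1=p$. In both cases (5) holds.
\end{proof}

The last two examples show that this bound is attained for $d\geq4$ and for $d=3$, respectively.

\begin{Example}\label{three}
Let $n=3$, $1\leq m\leq d-2$, $u=x_1x_2^{d-1-m}x_3^m$ and $v=x_2^{d-1}x_3$. Then $\ell=2$, $p=m$, $q=d-1$, $r=1$ and $\epsilon=\eta=0$. Since $(m+1)k+d-2\leq(d-1)k+m$, we get
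\[
\reg I^k=dk+\max\{0,\,m-k\}.
\]
Thus $I^k$ has linear quotients if and only if $k\geq m$.
\end{Example}

\begin{Example}
Let $n=4$, $u=x_1x_2x_4$ and $v=x_2x_3^2$. Then $\ell=2$, $p=q=2$, $r=1$, $w=x_3$ and $v'=x_3^2$, so $\epsilon=0$ and $\eta=1$. Hence $\reg I^k=\max\{3k,2k+2\}$. The ideal $I$ has no linear resolution, while all its higher powers have linear quotients.
\end{Example}

\end{document}
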